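\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ps}[1]{(\!(#1^{1/p^\infty})\!)}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\pp}[1]{\langle #1\rangle}

\begin{document}

\title{Untilts of $k\ps{t}$ and arithmetically profinite extensions}
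\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a perfectoid field of characteristic zero. We prove that the tilt of $F$ is the completed perfection of a discretely valued field if and only if $F$ is the completion of an arithmetically profinite extension of a local field.

This classifies the characteristic zero untilts of $\F_p\ps{t}$. They are the completions of the infinite, totally ramified, arithmetically profinite extensions of $\Q_p$, so they all embed in $\C_p$. We also remove the strictness hypothesis from the Fontaine--Wintenberger comparison between the field of norms and the tilt.
\end{abstract}

\section{Introduction}

To an infinite arithmetically profinite (APF) extension $L$ of a local field $K$, the theory of Fontaine and Wintenberger attaches a local field $X_K(L)$ of characteristic $p$, the field of norms. If $L/K$ is \emph{strictly} APF, then \cite[\S 4]{Win} gives, in the language of \cite{Sch}, an isomorphism
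\begin{equation}\label{eq:FW}
\widehat{X_K(L)^{\perf}}\simeq \widehat{L}^{\flat}.
\end{equation}
Thus each infinite, totally ramified, strictly APF extension of $\Q_p$ produces an untilt of $\F_p\ps{t}$.

One would like to know all the untilts of this field. They are parametrized by primitive elements of a ring of Witt vectors \cite{FF}, but the parametrization does not say which fields occur, or even whether their algebraic elements are dense. For the larger field $\C_p^\flat$, Fargues and Fontaine asked whether every untilt of characteristic zero is isomorphic to $\C_p$. Kedlaya and Temkin \cite{KT} showed that transcendental untilts exist (see also \cite{MR}).

On the algebraic side, an extension of $\Q_p$ has perfectoid completion exactly when it is deeply ramified (\cite{CG}, \cite[\S 6.6]{GR}), and this is much weaker than being infinite and APF \cite{Fes}. Strictly APF extensions were characterized by Cais, Davis and Lubin \cite{CDL} through the minimal polynomials of a tower of uniformizers.

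To our knowledge, these works leave three questions unanswered. Is every characteristic zero untilt of $\F_p\ps{t}$ the completion of an algebraic extension of $\Q_p$? If so, must that extension be APF? Does \eqref{eq:FW} hold without strictness? We answer all three affirmatively.

\begin{theorem}[Theorem \ref{thm:absolute}]
Let $F$ be a perfectoid field of characteristic zero. The following are equivalent:
\begin{enumerate}[(i)]
\item $F^\flat$ is the completed perfection of a discretely valued field.
\item $F$ is the completion of an APF extension of a local field.
\end{enumerate}
Moreover, $L\mapsto\widehat L$ is a bijection from the isomorphism classes of infinite APF extensions of $\Q_p$ with residue field $\F_{p^f}$ to the isomorphism classes of perfectoid fields of characteristic zero whose tilt is isomorphic to $\F_{p^f}\ps{t}$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:norms}]
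The isomorphism \eqref{eq:FW} holds for every infinite APF extension $L/K$.
\end{theorem}

The discretely valued field in (i) may have any residue field. There is also a version over a base field of either characteristic (Theorem \ref{thm:relative}). In characteristic $p$ it yields an analogue of L\"uroth's theorem: for $k$ perfect, every closed perfect subfield of $k\ps{t}$ that properly contains $k$ has the form $k\ps{s}$ (Corollary \ref{cor:luroth}).

The proofs describe both kinds of fields by an Eisenstein equation
\[
T^\delta+\sum_{0\le\alpha<\delta}c_\alpha T^\alpha=0
\]
with exponents in $\Z[1/p]$ and possibly infinitely many terms. We attach a Herbrand function to this equation before knowing that it defines anything algebraic, and compare it with the classical Herbrand functions of the truncated equations. This also gives a formula for the Herbrand function of any totally ramified APF extension in terms of its equation (Theorem \ref{thm:algebraic}).

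\begin{notation}
A local field is a complete discretely valued field with perfect residue field of characteristic $p>0$. We fix a local field $K$ with residue field $k$, uniformizer $\pi$ and absolute Galois group $G$. The upper ramification groups are written $G^u$. All valuations are real-valued. On extensions of $K$ we normalize $v$ by $v(\pi)=1$, and $v_E$ is the normalized valuation of a finite extension $E$. In characteristic $p$ we have $v(p)=\infty$, and we put $0\cdot\infty=0$. The valuation of a polynomial is the least valuation of its coefficients.

We write $L^{\perf}$ for the perfect closure of $L$, which is $L$ itself in characteristic zero. The field $k\ps{t}$ is the completion of $k\ls{t}^{\perf}$. For a positive $\alpha\in\Z[1/p]$, put $\pp{\alpha}=p^{\ord_p\alpha}$. Isomorphisms of valued fields are understood to be topological.
\end{notation}

\section{Definitions and known results}

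For a separable algebraic extension $L/K$ and $u\ge0$, let $L^{(u)}$ be the subfield of $L$ fixed by $G^u$. Since $G^u$ is normal, this does not depend on the embedding of $L$ in $K^{\sep}$. The fields $L^{(u)}$ increase with $u$, and their union is $L$. The extension $L/K$ is \emph{APF} if every $L^{(u)}$ is finite over $K$. If it is also totally ramified, its Herbrand functions are
\[
\psi_{L/K}(u)=\int_0^u[L^{(w)}:K]\,dw,\qquad \varphi_{L/K}=\psi_{L/K}^{-1}.
\]
So $\varphi_{L/K}$ is concave and $\psi_{L/K}(u)\ge u$. The extension is \emph{strictly APF} if in addition
\[
\liminf_{u\to\infty}\psi_{L/K}(u)/[L^{(u)}:K]>0.
\]
See \cite[\S1]{Win}.

Let $E/K$ be separable and totally ramified of finite degree $e$, with uniformizer $\varpi$. For a $K$-embedding $\sigma:E\to K^{\sep}$, put $i(\sigma)=e\,v(\sigma\varpi/\varpi-1)$. We use the following form of Herbrand's theorem, in which $E/K$ need not be Galois.

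\begin{proposition}[{\cite[Chapter IV]{Ser}, \cite[Appendice]{Del}}]\label{prop:herbrand}
For $x\ge0$,
\[
\varphi_{E/K}(x)=\frac1e\sum_\sigma\min\{i(\sigma),x\}.
\]
For $u>0$, the embedding $\sigma$ is the identity on $E^{(u)}$ if and only if $i(\sigma)\ge\psi_{E/K}(u)$.
\end{proposition}

Now let $L/K$ be infinite, totally ramified and APF. For $n\ge1$, put $L_n=L^{(n)}$ and $q_n=[L_n:L_1]$. The $q_n$ are powers of $p$ tending to infinity. The field of norms is $X_K(L)=\varprojlim L_n$, the limit being taken along the norm maps.

\begin{theorem}[{\cite[\S2]{Win}}]\label{thm:win}
The set $X_K(L)$ is a local field of characteristic $p$, with componentwise multiplication. It equals $k\ls{t}$, where $t=(\varpi_n)_n$ is a norm-compatible sequence of uniformizers and $a\in k$ corresponds to the sequence of Teichm\"uller lifts $([a^{1/q_n}])_n$. There are integers $s_n\to\infty$ for which the projections
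\[
\OO_{X_K(L)}\longrightarrow\OO_{L_n}/\varpi_n^{s_n}
\]
are ring homomorphisms.
\end{theorem}

Finally, we recall tilting \cite[\S3]{Sch}. A complete, non-discretely valued field $F$ of residue characteristic $p$ is \emph{perfectoid} if Frobenius is surjective on $\OO_F/p$. Its tilt is $F^\flat=\varprojlim_{x\mapsto x^p}F$, and $x\mapsto x^\sharp$ is the projection to the first term. The tilt is a complete perfect field with the same value group and residue field as $F$. In characteristic $p$ it equals $F$.

If $F$ extends $K$, then $\OO_{F^\flat}=\varprojlim_{x\mapsto x^p}\OO_F/\pi$, and $\sharp$ induces a ring isomorphism
\begin{equation}\label{eq:tilt}
\OO_{F^\flat}/\{x:v(x^\sharp)\ge1\}\simeq\OO_F/\pi .
\end{equation}
In this situation we always view $F^\flat$ as a $k$-algebra through the Teichm\"uller lifts in $\OO_K$, so that \eqref{eq:tilt} is $k$-linear.

\section{Estimates for finite extensions}

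In this section, $E/K$ is separable and totally ramified of finite degree $e$. We fix a uniformizer $\varpi$ of $E$, with minimal polynomial $P=\sum_{j=0}^ea_jX^j$. We need several estimates that do not deteriorate as $e$ grows.

\begin{remark}
These estimates are variants of classical ones, proved here in the form we use. The Newton polygon method of Lemma \ref{lem:polygon} goes back to Krasner and Tate; see \cite{Lub}. For Lemmas \ref{lem:coeff} and \ref{lem:norm}, compare \cite[\S2.2]{Win}, \cite{CDL} and \cite[Chapter V]{Ser}. Lemma \ref{lem:lift} is a weak form of Fontaine's lifting property \cite[Proposition 1.5]{Fon}.
\end{remark}

\begin{lemma}\label{lem:polygon}
For $x\ge0$,
\[
1+\varphi_{E/K}(x)=\min_{\substack{1\le j\le e\\ 0\le n\le\ord_pj}}
\left\{v(a_j)+\frac je+n\,v(p)+\frac{\pp{j}\,x}{p^ne}\right\}.
\]
\end{lemma}
\begin{proof}
Give $K^{\sep}[Z]$ the Gauss valuation for which $v(Z)=x/e$. By Proposition \ref{prop:herbrand}, the polynomial
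\[
P(\varpi(1+Z))=\prod_\sigma\varpi\,(Z+1-\sigma\varpi/\varpi)
\]
has valuation $1+\varphi_{E/K}(x)$. Its constant term is zero. For $h\ge1$, the coefficient of $Z^h$ is $\sum_{j=h}^e\binom jha_j\varpi^j$, and the nonzero terms of this sum have distinct valuations modulo $\Z$. Hence
\[
1+\varphi_{E/K}(x)=\min_{1\le h\le j\le e}\left\{v(a_j)+\frac je+v\!\left(\binom jh\right)+\frac{hx}{e}\right\}.
\]
We have $\ord_p\binom jh\ge\ord_pj-\ord_ph$, with equality when $h$ is a power of $p$ dividing $j$. So replacing $h$ by $\min\{\pp h,\pp j\}$ does not increase the expression in braces. It therefore suffices to take $h=\pp j/p^n$.
\end{proof}

\begin{lemma}\label{lem:coeff}
Suppose that $i(\sigma)\ge r>0$ for all $\sigma$. Then $e$ is a power of $p$, and
\[
v\bigl(P-(X^e-N_{E/K}\varpi)\bigr)\ge r/2 .
\]
If $e>1$, then $v(p)\ge r/2$.
\end{lemma}
\begin{proof}
We have $\varphi_{E/K}(r)=r$, so at $x=r$ every expression in Lemma \ref{lem:polygon} is at least $1+r$. The pair $(j,n)=(e,0)$ gives $\pp e=e$. For $0<j<e$ we then have $\pp j\le e/p$, and the pair $(j,0)$ gives $v(a_j)\ge r-r/p\ge r/2$. If $e>1$, the pair $(e,1)$ gives $v(p)\ge r/2$.

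The constant term is $a_0=(-1)^eN_{E/K}\varpi$. It equals $-N_{E/K}\varpi$ unless $p=2$ and $e>1$, in which case the difference is divisible by $p$.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $A,B\in\OO_E[X]$ be monic, with $v_E(A-B)\ge r>0$. Then
\[
v(N_{E/K}A-N_{E/K}B)\ge\varphi_{E/K}(r).
\]
\end{lemma}
\begin{proof}
First let $y\in E$ satisfy $v_E(y)\ge r$. Let $\sum b_jX^j$ be the minimal polynomial of the uniformizer $\varpi_1=\varpi(1+y)$. By Proposition \ref{prop:herbrand},
\[
v(P(\varpi_1))=\sum_\sigma v(\varpi_1-\sigma\varpi)\ge1+\varphi_{E/K}(r).
\]
On the other hand, $P(\varpi_1)=\sum_{j<e}(a_j-b_j)\varpi_1^j$, and the nonzero terms have distinct valuations. Thus $v(a_0-b_0)\ge1+\varphi_{E/K}(r)$. As $N_{E/K}(1+y)=b_0/a_0$, we obtain
\[
v(N_{E/K}(1+y)-1)\ge\varphi_{E/K}(r).
\]

To treat $A$ and $B$, we may replace $K$ by its completed maximal unramified extension, so that $k$ is infinite. For $c\in\OO_K$ outside finitely many residue classes, $A(c)$ is a unit and $B(c)=A(c)(1+y)$ with $v_E(y)\ge r$. The value of $N_{E/K}A-N_{E/K}B$ at such a $c$ has valuation at least $\varphi_{E/K}(r)$. Interpolating at points with distinct residues gives the same bound for the coefficients.
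\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $E=E^{(u)}$ with $u>0$, and let $m\ge2u+2$ be an integer. Let $F$ be a complete valued extension of $K$, and let $h:\OO_E\to\OO_F/\pi^m$ be a homomorphism of $\OO_K$-algebras. Then there is a $K$-embedding $\iota:E\to F$ that agrees with $h$ on $\OO_E$ modulo elements of valuation greater than $u+1$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:herbrand}, $i(\sigma)<\psi_{E/K}(u)$ for $\sigma\ne1$. Therefore
\[
v(P'(\varpi))=\sum_{\sigma\ne1}\frac{1+i(\sigma)}e<1+\varphi_{E/K}(\psi_{E/K}(u))=1+u .
\]
Let $z\in\OO_F$ lift $h(\varpi)$. Since $P$ is Eisenstein and $v(P(z))\ge m\ge2$, we have $v(z)=1/e$. The nonzero terms of $P'(z)$ then have distinct valuations, so $v(P'(z))=v(P'(\varpi))<m/2$. By Hensel's lemma, $P$ has a root $z_1\in F$ with
\[
v(z_1-z)\ge m-v(P'(z))>u+1 .
\]
Put $\iota(\varpi)=z_1$. The congruence follows from $\OO_E=\OO_K[\varpi]$.
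\end{proof}

We shall also use a consequence of the binomial theorem. If $a,b$ are integral elements of a valued extension of $K$ and $s\ge1$ is a power of $p$, then
\begin{equation}\label{eq:power}
v(a^s-b^s)\ge\min_{0\le n\le \ord_p s}\left\{n\,v(p)+\frac{s\,v(a-b)}{p^n}\right\}.
\end{equation}
The right side is at least $\min\{1,s\,v(a-b)\}$, and it tends to infinity with $s\,v(a-b)$.

\section{Classification of untilts}

\subsection{Generalized Eisenstein polynomials}

Let $\mathcal A$ be the $\pi$-adic completion of $\OO_K[X^{1/p^\infty}]$. Its elements are the sums $\sum b_\alpha X^\alpha$, indexed by nonnegative $\alpha\in\Z[1/p]$, in which for each $m$ only finitely many $b_\alpha\in\OO_K$ have valuation less than $m$.

\begin{definition}
Let $\delta\in\Z[1/p]$ be positive. A \emph{generalized Eisenstein polynomial} of degree $\delta$ is an element
\[
\xi=\sum_{0\le\alpha\le\delta}c_\alpha X^\alpha\in\mathcal A
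\]
with $c_\delta=1$, $v(c_0)=1$, and $v(c_\alpha)\ge1$ for $\alpha<\delta$. We put $F_\xi=(\mathcal A/\xi)[1/\pi]$, and write $T^\alpha$ for the class of $X^\alpha$.
\end{definition}

\begin{proposition}\label{prop:eisenstein}
\begin{enumerate}[(i)]
\item $F_\xi$ is a complete valued extension of $K$ with valuation ring $\mathcal A/\xi$ and residue field $k$. We have $v(T^\alpha)=\alpha/\delta$. For each $m\geq1$, the $T^\alpha$ with $0\le\alpha<\delta$ form a basis of $\OO_{F_\xi}/\pi^m$ over $\OO_K/\pi^m$.
\item A complete valued extension $F$ of $K$ is isomorphic over $K$ to some $F_\xi$ if and only if $F$ is perfectoid and $F^\flat\simeq k\ps{t}$ as $k$-algebras.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Since $\xi\equiv X^\delta\bmod\pi$, successive approximation shows that $\mathcal A$ is the direct sum of $\xi\mathcal A$ and the closed span of the $X^\alpha$ with $\alpha<\delta$. Hence $R=\mathcal A/\xi$ is $\pi$-adically complete and $\pi$-torsion free, and $R/\pi^m$ has the stated basis.

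The ring $R/\pi=k[X^{1/p^\infty}]/X^\delta$ is local with residue field $k$, so the same is true of $R$. The equation $\xi(T)=0$ shows that $T^\delta$ is $\pi$ times a unit. An element of $R\setminus\pi R$ has the form $T^\alpha\epsilon+T^\delta y$, with $\alpha<\delta$ and $\epsilon$ a unit, so it is $T^\alpha$ times a unit. Thus every nonzero element of $R$ is a unit times some $T^\alpha$. The $T^\alpha$ are not zero divisors, because $\pi$ is not. So $R$ is a valuation ring with the stated valuation.

(ii) Frobenius is surjective on $R/T^\delta$. Any $x\in R$ can therefore be written as $\sum_{i\ge0}x_i^pT^{i\delta}$, which is congruent to $(\sum x_iT^{i\delta/p})^p$ modulo $p$. So $F_\xi$ is perfectoid. The valuation ring of its tilt is the inverse limit of $k[X^{1/p^\infty}]/X^\delta$ along Frobenius. Hence
\[
F_\xi^\flat=k\ps{t},\qquad t=(T,T^{1/p},T^{1/p^2},\dots).
\]

Conversely, suppose that $F^\flat=k\ps{t}$, and put $T^\alpha=(t^\alpha)^\sharp$. As $F$ and $F^\flat$ have the same value group, $v(T^\delta)=1$ for some $\delta\in\Z[1/p]$. By \eqref{eq:tilt}, the $T^\alpha$ with $0\le\alpha<\delta$ form a $k$-basis of $\OO_F/\pi$. So each element of $\OO_F$ has a unique expansion $\sum_{\alpha<\delta}b_\alpha T^\alpha$, with $b_\alpha\in\OO_K$ tending to zero.

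Write $T^\delta=-\sum_{\alpha<\delta}c_\alpha T^\alpha$. The nonzero terms have distinct valuations modulo $\Z$, so $\min_\alpha\{v(c_\alpha)+\alpha/\delta\}=1$. This forces $v(c_0)=1$ and $v(c_\alpha)\ge1$. We obtain a generalized Eisenstein polynomial $\xi$, and the map $\mathcal A/\xi\to\OO_F$ is bijective by the uniqueness of expansions.
\end{proof}

\begin{definition}\label{def:phi}
For a generalized Eisenstein polynomial $\xi$ and $x\ge0$, define $\varphi_\xi(x)$ by
\[
1+\varphi_\xi(x)=\inf_{\substack{0<\alpha\le\delta\\ n\ge0}}
\left\{v(c_\alpha)+\frac\alpha\delta+n\,v(p)+\frac{\pp\alpha\,x}{p^n\delta}\right\}.
\]
\end{definition}

The affine functions in this infimum have positive slopes, and only finitely many of them have constant term below a given bound. It follows that $\varphi_\xi$ is continuous, piecewise linear, strictly increasing, concave and unbounded. Also $\varphi_\xi(0)=0$. We denote its inverse, a convex function on $[0,\infty)$, by $\psi_\xi$.

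\subsection{From untilts to APF extensions}

Fix $\xi$. For an integer $m\ge2$, let $S_m$ be the finite set of $\alpha$ with $v(c_\alpha)<m$. Let $q$ be a power of $p$ so large that $qS_m\subset p^m\Z$, and put
\[
P_{m,q}=\pi^mX+\sum_{\alpha\in S_m}c_\alpha X^{q\alpha}\in\OO_K[X].
\]
This is an ordinary Eisenstein polynomial of degree $q\delta$. It is separable, because the coefficient of $X$ is nonzero. Let $E_{m,q}=K(\varpi)$, where $\varpi$ is a root.

\begin{lemma}\label{lem:truncation}
Let $E=E_{m,q}$.
\begin{enumerate}[(i)]
\item The rule $\varpi\mapsto T^{1/q}$ defines an injective homomorphism of $\OO_K$-algebras
\[
h:\OO_E/\pi^m\longrightarrow\OO_{F_\xi}/\pi^m .
\]
For fixed $m$, any given element of the target is in the image for all large $q$.
\item $\psi_{E/K}=\psi_\xi$ on $[0,m-1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $P_{m,q}(T^{1/q})\equiv0\bmod\pi^m$, so $h$ is well defined. It sends the basis $\varpi^j$, $0\le j<q\delta$, to the basis elements $T^{j/q}$. This proves (i).

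For (ii), compare Lemma \ref{lem:polygon} with Definition \ref{def:phi}, using $j=q\alpha$ and $e=q\delta$. The same affine functions with constant term less than $m$ occur in both. Indeed, such a function has $\alpha\in S_m$ and $n<m\le\ord_p(q\alpha)$. Hence
\[
\min\{\varphi_{E/K},m-1\}=\min\{\varphi_\xi,m-1\}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:algebraic}
Let $L$ be the field of elements of $F_\xi$ that are separable algebraic over $K$.
\begin{enumerate}[(i)]
\item $L/K$ is totally ramified and APF, and $\psi_{L/K}=\psi_\xi$.
\item $L^{\perf}$ is dense in $F_\xi$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The residue field of $L$ is $k$, so $L/K$ is totally ramified. Fix $u>0$ and an integer $m\ge2u+2$. Let $M/K$ be a finite subextension of $L^{(u)}$.

The $\OO_K$-algebra $\OO_M$ is generated by one element. For large $q$, Lemma \ref{lem:truncation}(i) therefore gives a homomorphism $\OO_M\to\OO_E/\pi^m$, where $E=E_{m,q}$. By Lemma \ref{lem:lift}, $M$ embeds in $E$, hence in $E^{(u)}$. Thus
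\[
[M:K]\le[E^{(u)}:K]\le\int_u^{u+1}[E^{(w)}:K]\,dw\le\psi_{E/K}(u+1)=\psi_\xi(u+1).
\]
The bound is independent of $M$. So $L^{(u)}/K$ is finite, and $L/K$ is APF.

We may now take $M=L^{(u)}$, and get an embedding $L^{(u)}\to E^{(u)}$ for large $q$. Lemma \ref{lem:lift}, applied to the restriction of $h$, gives an embedding in the other direction. Hence $L^{(u)}\simeq E^{(u)}$, and $\psi_{L/K}=\psi_{E/K}=\psi_\xi$ on $[0,u]$.

(ii) The field $F_\xi$ is perfect, so it contains $L^{\perf}$. The $\OO_K$-algebra $\OO_{F_\xi}/\pi$ is generated by the $T^\beta$ with $\beta=p^{-j}$, $j\ge0$. It is enough to show that each of these is congruent modulo $\pi$ to an element of $L^{\perf}$. For then $\OO_{F_\xi}=\OO_{L^{\perf}}+\pi\OO_{F_\xi}$, and density follows by iteration.

Fix $\beta$. Choose $u\ge2\delta/\beta$; in characteristic zero, require also $u\ge2\delta\,v(p)/\beta$. Choose $m\ge2u+2$, and let $E=E_{m,q}$ with $q\beta\ge1$. Put
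\[
E_0=E^{(u)},\qquad d=[E_0:K],\qquad D=[E:E_0],\qquad y=N_{E/E_0}\varpi,
\]
so that $dD=q\delta$.

By Proposition \ref{prop:herbrand}, every $E_0$-embedding $\sigma$ of $E$ has $i(\sigma)\ge\psi_{E/K}(u)\ge u$. Apply Lemma \ref{lem:coeff} to $E/E_0$, noting that $v_{E_0}=d\,v$. It shows that $D$ is a power of $p$ and that
\[
v(\varpi^D-y)\ge\frac u{2d}.
\]
Since $v(T^{1/q})=v(\varpi)$, the image of $\varpi^D-y$ under $h$ is represented by an element of valuation at least $u/2d$. Let $\iota:E_0\to F_\xi$ be the embedding given by Lemma \ref{lem:lift}, and put $z=\iota(y)$. Then $z\in L$, and
\[
v(T^{D/q}-z)\ge\min\left\{\frac u{2d},\,u+1\right\}=\frac u{2d}.
\]

Let $s=\beta q/D=\beta d/\delta$. This is a power of $p$, possibly with negative exponent, and
\[
s\cdot\frac u{2d}=\frac{\beta u}{2\delta}\ge1 .
\]
In characteristic $p$, we conclude at once that $v(T^\beta-z^s)=s\,v(T^{D/q}-z)\ge1$, with $z^s\in L^{\perf}$.

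In characteristic zero, we claim that $s\ge1$. If $D=1$, this holds because $q\beta\ge1$. If $D>1$, the last assertion of Lemma \ref{lem:coeff} gives $d\,v(p)\ge u/2$, so
\[
s=\frac{\beta d}{\delta}\ge\frac{\beta u}{2\delta\,v(p)}\ge1 .
\]
Hence $z^s\in L$, and \eqref{eq:power} gives $v(T^\beta-z^s)\ge1$.
\end{proof}

\subsection{From APF extensions to untilts}

Let $L/K$ be infinite, totally ramified and APF. Take $L_n$, $q_n$ and $\varpi_n$ as in Theorem \ref{thm:win}, and put $\delta=[L_1:K]$. Let $P_n$ be the minimal polynomial of $\varpi_n$ over $K$. Its degree is $q_n\delta$.

\begin{proposition}\label{prop:limit}
\begin{enumerate}[(i)]
\item The elements $P_n(X^{1/q_n})$ converge in $\mathcal A$ to a generalized Eisenstein polynomial $\xi$ of degree $\delta$.
\item For each nonnegative $\alpha\in\Z[1/p]$, the limit $\tau_\alpha=\lim_n\varpi_n^{q_n\alpha}$ exists in $\widehat L$.
\item The rule $T^\alpha\mapsto\tau_\alpha$ defines an isomorphism $F_\xi\simeq\widehat L$ over $K$.
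\end{enumerate}
\end{proposition}
\begin{proof}
Put $D_n=q_{n+1}/q_n$ and $r_n=\psi_{L/K}(n)\ge n$. The functions $\psi_{L_n/K}$, $\psi_{L_{n+1}/K}$ and $\psi_{L/K}$ agree on $[0,n]$. Let $Q_n$ be the minimal polynomial of $\varpi_{n+1}$ over $L_n$. By Proposition \ref{prop:herbrand} and Lemma \ref{lem:coeff},
\begin{equation}\label{eq:Qn}
v_{L_n}\bigl(Q_n-(X^{D_n}-\varpi_n)\bigr)\ge r_n/2 .
\end{equation}

(i) The norms from $L_n$ to $K$ of $Q_n$ and of $X^{D_n}-\varpi_n$ are $P_{n+1}(X)$ and $P_n(X^{D_n})$. Lemma \ref{lem:norm} and the concavity of $\varphi_{L_n/K}$ give
\begin{equation}\label{eq:Pn}
v\bigl(P_{n+1}(X)-P_n(X^{D_n})\bigr)\ge\varphi_{L_n/K}(r_n/2)\ge\tfrac12\varphi_{L_n/K}(r_n)=n/2 .
\end{equation}
So the sequence converges $\pi$-adically. Each of its terms is a generalized Eisenstein polynomial of degree $\delta$, and hence so is the limit.

(ii) It suffices to treat $\alpha=p^{-j}$. Evaluating \eqref{eq:Qn} at $\varpi_{n+1}$ gives
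\[
v(\varpi_{n+1}^{D_n}-\varpi_n)\ge\frac n{2q_n\delta}.
\]
Apply \eqref{eq:power} with $s=q_n\alpha$, for large $n$. Since $sn/(2q_n\delta)=\alpha n/(2\delta)$ tends to infinity, the sequence $\varpi_n^{q_n\alpha}$ is Cauchy.

(iii) We have $\tau_{\alpha+\beta}=\tau_\alpha\tau_\beta$ and $v(\tau_\alpha)=\alpha/\delta$. For $N\ge n$, the estimate \eqref{eq:Pn} and the equation $P_N(\varpi_N)=0$ give $v(P_n(\varpi_N^{q_N/q_n}))\ge n/2$. Letting $N\to\infty$, we get
\begin{equation}\label{eq:root}
v(P_n(\tau_{1/q_n}))\ge n/2 .
\end{equation}
So the continuous homomorphism $\mathcal A\to\OO_{\widehat L}$ with $X^\alpha\mapsto\tau_\alpha$ kills $\xi$. Every nonzero element of $\mathcal A/\xi$ is a unit times some $T^\alpha$, so the induced map preserves valuations. It identifies $F_\xi$ with a closed subfield of $\widehat L$.

It remains to show that this subfield contains $L^{(u)}$ for every integer $u\ge1$. Take $n=4u+4$. By \eqref{eq:root}, the rule $\varpi_n\mapsto\tau_{1/q_n}$ defines a homomorphism $\OO_{L_n}\to\OO_{F_\xi}/\pi^{2u+2}$. Restricting it and applying Lemma \ref{lem:lift}, we obtain a $K$-embedding $\iota:L^{(u)}\to F_\xi\subset\widehat L$.

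By Krasner's lemma, the henselian field $L$ is separably closed in $\widehat L$. Thus the image of $\iota$ lies in $L$, hence in $L^{(u)}$. Comparing degrees shows that the image equals $L^{(u)}$.
\end{proof}

We can now state the classification over a fixed base field.

\begin{theorem}\label{thm:relative}
Let $F$ be a complete valued extension of $K$. The following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is perfectoid, and $F^\flat\simeq k\ps{t}$ as $k$-algebras.
\item $F\simeq F_\xi$ over $K$, for a generalized Eisenstein polynomial $\xi$.
\item $F$ is the completion of $L^{\perf}$ for a totally ramified APF extension $L/K$, which is infinite if $K$ has characteristic zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (i) and (ii) are equivalent by Proposition \ref{prop:eisenstein}. They imply (iii) by Theorem \ref{thm:algebraic}; in characteristic zero, $L/K$ is infinite because the valuation of $F$ is not discrete.

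Assume (iii). If $L/K$ is infinite, Proposition \ref{prop:limit} gives $\widehat L\simeq F_\xi$. This field is perfect, so it equals $F$. If $L/K$ is finite, then $K$ has characteristic $p$ and $L=k\ls{\varpi}$, so (i) holds.
\end{proof}

\begin{theorem}\label{thm:absolute}
Let $F$ be a perfectoid field of characteristic zero. Then $F^\flat$ is the completed perfection of a discretely valued field if and only if $F$ is the completion of an APF extension of a local field.

Moreover, $L\mapsto\widehat L$ is a bijection from the isomorphism classes of infinite APF extensions of $\Q_p$ with residue field $\F_{p^f}$ to the isomorphism classes of perfectoid fields of characteristic zero whose tilt is isomorphic to $\F_{p^f}\ps{t}$.
\end{theorem}
\begin{proof}
Suppose that $F^\flat$ is the completed perfection of a discretely valued field. We may assume that this field is complete, and write it as $\kappa\ls{t}$ by Cohen's theorem. Put $k=\kappa^{\perf}$. The ring $k[t^{\pm1/p^\infty}]$ is dense in $F^\flat$, so $F^\flat=k\ps{t}$.

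Fontaine's map $W(\OO_{F^\flat})\to\OO_F$, $[x]\mapsto x^\sharp$, embeds $K=W(k)[1/p]$ in $F$. The resulting $k$-algebra structure on $F^\flat$ is the given one. By Theorem \ref{thm:relative}, $F$ is the completion of an infinite, totally ramified APF extension of $K$.

Conversely, let $F=\widehat L$ with $L/K$ APF. Then $L/K$ is infinite. Replacing $K$ by the finite unramified extension $L^{(0)}$, we may assume that $L/K$ is totally ramified, and Theorem \ref{thm:relative} applies.

When $k=\F_{p^f}$, the field $W(k)[1/p]$ is finite and unramified over $\Q_p$, so being APF over it is the same as being APF over $\Q_p$. The map in the last assertion is therefore well defined and surjective. It is injective because $L$ is the algebraic closure of $\Q_p$ in $\widehat L$.
\end{proof}

It remains to locate the field of norms inside the tilt. Replacing $K$ by $L^{(0)}$ does not change $X_K(L)$, so we may again restrict to totally ramified extensions. The map below is the one used in \cite[\S4]{Win} in the strictly APF case, up to a power of Frobenius.

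\begin{theorem}\label{thm:norms}
Let $L/K$ be infinite, totally ramified and APF. Then $\widehat L$ is perfectoid, and
\[
(x_n)_n\longmapsto\Bigl(\lim_{n\to\infty}x_n^{q_n/p^j}\Bigr)_{j\ge0}
\]
is a continuous embedding of fields $X_K(L)\to\widehat L^\flat$. It identifies $\widehat L^\flat$ with the completed perfection of $X_K(L)$.
\end{theorem}
\begin{proof}
Write $X_K(L)=k\ls{t}$ as in Theorem \ref{thm:win}. By Propositions \ref{prop:eisenstein} and \ref{prop:limit}, $\widehat L$ is perfectoid, and there is an isomorphism of $k$-algebras $\lambda:k\ps{t}\to\widehat L^\flat$ with $\lambda(t^\alpha)^\sharp=\tau_\alpha$. We show that its restriction to $k\ls{t}$ is given by the stated formula. By multiplicativity, it suffices to consider $x=(x_n)_n=\sum_{i\ge0}a_it^i$.

Theorem \ref{thm:win} gives
\[
x_n\equiv\sum_i[a_i^{1/q_n}]\,\varpi_n^i\pmod{\varpi_n^{s_n}} .
\]
Let $\beta=p^{-j}$, and raise both sides to the power $q_n\beta$. As $s_n\beta/\delta\to\infty$, we find from \eqref{eq:power} that, for all large $n$,
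\[
x_n^{q_n\beta}\equiv\sum_i[a_i^\beta]\,\varpi_n^{iq_n\beta}\equiv\sum_i[a_i^\beta]\,\tau_{i\beta}\equiv(\lambda(x)^\beta)^\sharp\pmod\pi .
\]
Now apply this with $\beta/p^r$ in place of $\beta$, and take $p^r$-th powers. We obtain
\[
x_n^{q_n\beta}\equiv(\lambda(x)^\beta)^\sharp\pmod{\pi^{r+1}}
\]
for all large $n$. Since $r$ is arbitrary, $x_n^{q_n\beta}$ converges to $(\lambda(x)^\beta)^\sharp$.
\end{proof}

\section{Applications and basic cases}

\subsection{Closed subfields in characteristic $p$}

The completed algebraic closure of $k\ls{t}$ has continuous $k$-endomorphisms that are not surjective \cite{MR,KT}. Theorem \ref{thm:relative} shows that such an endomorphism cannot send $t$ into $k\ps{t}$. Indeed, for every nonzero $\pi\in k\ps{t}$ of positive valuation, the elements algebraic over $k\ls{\pi}$ are dense in $k\ps{t}$. We can also determine the closed perfect subfields.

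\begin{corollary}\label{cor:luroth}
Let $M$ be a closed perfect subfield of $k\ps{t}$ that properly contains $k$. Then $M=k\ps{s}$ for some $s\in M$.
\end{corollary}
\begin{proof}
The residue field of $M$ is $k$, so $M$ contains a nonzero element $\pi$ of positive valuation. Put $K=k\ls{\pi}$, and let $L$ be the separable closure of $K$ in $k\ps{t}$. By Proposition \ref{prop:eisenstein} and Theorem \ref{thm:algebraic}, $L/K$ is totally ramified and APF, and $k\ps{t}$ lies in a completed algebraic closure $C$ of $K$. So $C$ is also a completed algebraic closure of $M$.

Let $H$ be the absolute Galois group of $M$, acting on $C$, and put $L'=(K^{\sep})^H$. By Ax's theorem \cite{Ax}, the invariants of the absolute Galois group of a henselian field in its completed algebraic closure form the completion of its perfect closure. Applying this to $M$ and to $L'$ shows that $M=C^H$ is the completion of $(L')^{\perf}$.

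As $L'\subset L$, the extension $L'/K$ is totally ramified and APF. The result follows from Theorem \ref{thm:relative}.
\end{proof}

\begin{remark}
Suppose that $k\ps{\pi}=k\ps{t}$, and let $\xi$ be the generalized Eisenstein polynomial of $t$ over $K=k\ls{\pi}$. Then $L=K$, so $\varphi_\xi(x)=x$. Every slope occurring in Definition \ref{def:phi} must then be at least $1$. This forces $\delta$ to be a power of $p$, and $c_\alpha=0$ for $0<\alpha<\delta$. Hence $t^\delta=-c_0$ is a uniformizer of $K$. For perfect coefficient fields, this recovers Kedlaya's description \cite{Ked} of the automorphisms of a perfect power series ring.
\end{remark}

\subsection{The Kummer tower}

Let $K$ have characteristic zero, and take $\xi=X-\pi$. Then $F_\xi$ is the completion of $K(\pi^{1/p^\infty})$, and
\[
\varphi_\xi(x)=\min_{n\ge0}\left\{n\,v(p)+\frac x{p^n}\right\}.
\]
The vertices are at $x=p^nv(p)/(p-1)$ for $n\ge1$. Theorem \ref{thm:algebraic} thus returns the familiar upper breaks $v(p)\bigl(n+\frac1{p-1}\bigr)$.

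\subsection{An untilt that is not strictly APF}

Let $K=\Q_p$, and take
\[
\xi=X+\sum_{n\ge1}p^nX^{1/p^{n^2}}-p .
\]
By Theorem \ref{thm:algebraic}, $F_\xi$ is the completion of a totally ramified APF extension $L/\Q_p$. The term of exponent $1/p^{n^2}$ gives
\[
1+\varphi_\xi(x)\le n+\frac{1+x}{p^{n^2}},
\qquad\text{so}\qquad
\psi_{L/\Q_p}(n)\ge p^{n^2}-1 .
\]
For a strictly APF extension, $\psi'/\psi$ is bounded for large arguments, so $\psi$ grows at most exponentially. Hence $L/\Q_p$ is not strictly APF. The untilt $F_\xi$ of $\F_p\ps{t}$ is therefore not among those furnished by \cite[\S4]{Win}, and ``APF'' cannot be replaced by ``strictly APF'' in Theorem \ref{thm:absolute}.

\end{document}
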